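\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Dc}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spherical Means without Decay Conditions:\\ Non-injectivity Sets Are Quasianalytic but Need Not Be Analytic}
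\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set of centers at which the spherical means of a continuous function on $\R^n$ vanish for all radii less than $T\le\infty$, with no assumption on the support or growth of the function. Apart from centers whose spheres miss the support, this set is covered by countably many submanifolds of the quasianalytic Denjoy class $(k\log k)^k$. For $T=\infty$ it is a disjoint union of such submanifolds, and in the plane it consists locally of a point or of finitely many arcs crossing at rational multiples of $\pi$. Consequently, data from a hypersurface that is nowhere of Denjoy class determine the function on both sides, up to the optimal distance $T$. We show that the Denjoy class is sharp for $T<\infty$ by constructing nowhere analytic curves on which mirror images cancel exactly. For $T=\infty$ and $n\ge3$, we construct a non-injectivity set that lies in the nodal set of no eigenfunction of the Laplacian.
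\end{abstract}

\section{Introduction}

In thermoacoustic tomography, in sonar, and in monostatic synthetic aperture radar (SAR) over flat ground, a detector records the averages of an unknown function $f$ over spheres centered at the detector. The radius is proportional to the travel time, and the detector positions fill a set $S$. In SAR, $S$ is the ground track of the flight path. The first question about such data is for which $S$ they determine $f$; see \cite{KK} for a survey.

We consider this question when nothing is known about the support or growth of $f$, and when the radii may be limited to $r<T$. The basic obstruction is the left-right ambiguity: if $S$ is a hyperplane, odd functions produce no data. Bending $S$ does not remove this obstruction microlocally. Backprojection still creates artifacts at mirror points \cite{NC}, and Stefanov and Uhlmann \cite{SU} showed that singularities at mirror points can cancel for any smooth curve. Nor does bending give uniqueness. A solution of $\Delta v+\lambda v=0$ has vanishing means about each of its zeros, and by the Cauchy--Kovalevskaya theorem every analytic hypersurface is locally the zero set of such a solution.

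Much is known when $f$ has compact support and all radii are used. By work of Lin, Pinkus and Zobin (see \cite{AQ,AK}), a non-injectivity set then lies in the zero set of a harmonic polynomial. Agranovsky and Quinto \cite{AQ} described all such sets in the plane, and results in higher dimensions can be found in \cite{Ag,AK,FPR}. The arguments depend on the decay of $f$ or on the edge of its support. For functions that are not compactly supported, there are results for closed surfaces in $L^q$ \cite{ABK}, for spherically symmetric sets \cite{V}, and for cones \cite{AVZ,VV}. The local theorem of Louis and Quinto \cite{LQ} requires an analytic $S$ and a support condition that excludes mirror points. Ambartsoumian and Kuchment \cite{AK} allow arbitrary growth when $S$ is assumed to be algebraic, and they leave the general problems of non-compact support and of bounded radii for future work \cite[Sections 2 and 4]{AK}.

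In this article we determine what replaces algebraicity in these two problems. The examples above suggest that non-injectivity sets should be analytic, and even that they should lie in nodal sets of eigenfunctions. We show that both statements are false, and that the regularity which does hold is that of the Denjoy class. We do not obtain a condition that is both necessary and sufficient for injectivity.

Several ingredients have earlier sources. Lemma \ref{lem:basic}(2) is a constant coefficient form of Lebeau's strong unique continuation theorem for waves \cite{Le,Ve}. The harmonicity of lowest order terms is used as in \cite{AQ}, and our strata are defined by Boardman's Jacobian extensions \cite{Boa}. Deriving quasianalyticity from rapid holomorphic approximation goes back to Bernstein and Beurling \cite{Be}. The Denjoy class is known as the intersection of all inverse-closed non-quasianalytic classes (Rudin \cite{Ru}). This offers another route to our derivative bounds near generic points of a hypersurface already known to consist of centers; our argument starts instead from information at a single point. The counterexamples use series with accumulating poles, in the manner of Borel \cite{Bor}, and the Rayleigh expansion from the theory of gratings \cite{Mi}.

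The results are stated in Section \ref{s:main}, and Section \ref{s:prelim} collects facts about radial convolutions and waves. Section \ref{s:structure} proves the structure and uniqueness theorems by convolving with the kernel $\exp(-\cosh|x|)$. Section \ref{s:finite} constructs the non-analytic curves for $T<\infty$, and Section \ref{s:infinite} gives the example for $T=\infty$. Appendix \ref{s:app} estimates an infinite product needed in Section \ref{s:finite}.

\section{Statements of the main results}\label{s:main}

\subsection{The spherical mean model}
Let $n\ge2$, let $f\in C(\R^n)$ be real valued, and let $Mf(x,r)$ be the mean of $f$ over the sphere with center $x$ and radius $r$. For $0<T\le\infty$ put
\[
Z_T(f)=\{x: Mf(x,r)=0\text{ for }0<r<T\},\qquad U_T(f)=\{x:\dist(x,\supp f)<T\}.
\]
Points outside $U_T(f)$ belong to $Z_T(f)$ trivially. If $f\neq0$, then $U_\infty(f)=\R^n$. The non-injectivity sets for $C(\R^n)$ are the subsets of the sets $Z_\infty(f)$ with $f\ne0$.

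\begin{definition}
A smooth function $\vp$ is of \emph{Denjoy class} if on each compact set there is a constant $C$ with
\begin{equation}\label{denjoy}
|\partial^\alpha\vp|\le (Ck\log k)^k,\qquad |\alpha|=k\ge2 .
\end{equation}
A \emph{Denjoy submanifold} is an embedded submanifold that is locally the graph of such functions. Discrete sets are Denjoy submanifolds of dimension zero.
\end{definition}

This class contains the analytic functions and is quasianalytic by the Denjoy--Carleman theorem. It is closed under composition and under the implicit function theorem \cite{BM,Ko}, so the definition does not depend on the choice of analytic coordinates.

\subsection{Structure of the set of centers, and uniqueness}

\begin{theorem}\label{thm:structure}
The set $Z_T(f)\cap U_T(f)$ has a countable partition into sets $\Sigma$ with the following properties. Through each $x_0\in\Sigma$ passes a Denjoy submanifold $\Gamma$, whose codimension is positive and depends only on $\Sigma$, such that
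\begin{enumerate}
\item $\Sigma\subset\Gamma$ near $x_0$;
\item for each $s<T$, $\Gamma\subset Z_s(f)$ near $x_0$;
\item if $T=\infty$, then $\Sigma=\Gamma$ near $x_0$.
\end{enumerate}
In particular, $Z_T(f)\cap U_T(f)$ is covered by countably many Denjoy hypersurfaces. If $f\neq0$, then $Z_\infty(f)$ is a countable disjoint union of Denjoy submanifolds of positive codimension.
\end{theorem}

In the plane we can also describe how the pieces meet. The next theorem is a local counterpart of the Coxeter systems of lines in \cite{AQ}.

\begin{theorem}\label{thm:plane}
Let $n=2$ and $x_0\in Z_T(f)\cap U_T(f)$. There are integers $m\ge1$ and $0\le l\le m$, and open Denjoy arcs $\gamma_1,\dots,\gamma_l$ through $x_0$, such that
\begin{enumerate}
\item their tangent lines at $x_0$ are distinct and make angles that are multiples of $\pi/m$;
\item near $x_0$ we have $Z_T(f)\subset\{x_0\}\cup\gamma_1\cup\dots\cup\gamma_l$, with equality if $T=\infty$.
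\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:unique}
Let $S\subset\R^n$ be a $C^1$ hypersurface, and suppose that $Mf=0$ on $S\times(0,T)$.
\begin{enumerate}
\item If no nonempty open piece of $S$ is Denjoy, then $f=0$ on $\{x:\dist(x,S)<T\}$.
\item If $n=2$ and $S$ is not Denjoy in any neighborhood of $x_0\in S$, then $f=0$ on $B(x_0,T)$.
\end{enumerate}
In either case $S$ is a set of injectivity for $C(\R^n)$.
\end{corollary}

\begin{remark}
The region in (1) is optimal, since it is the union of the spheres used, and $f$ may be supported on both sides of $S$. The hypothesis holds for a residual set of $C^\infty$ graphs, because the functions satisfying \eqref{denjoy} on a given ball with a given $C$ form a closed, nowhere dense subset of $C^\infty$. Thus a generic flight path removes the left-right ambiguity with a finite listening time, although by \cite{SU} it does not do so at the level of singularities.
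\end{remark}

\subsection{Sharpness for bounded radii: $T<\infty$}

\begin{theorem}\label{thm:sharp}
Let $0<T<\infty$, and let $\omega_k>0$ be any sequence tending to infinity. There are a real periodic function $\vp\in C^\infty(\R)$, with graph $\gamma$, and a real function $f\in C^\infty(\R^2)$ such that
\begin{enumerate}
\item $Mf=0$ on $\gamma\times(0,T)$;
\item $f$ vanishes within distance $T/10$ of $\gamma$, but is not identically zero within distance $T/2$;
\item $\vp$ is nowhere analytic, and for every bounded open interval $I\neq\emptyset$,
\[
\limsup_{k\to\infty}\ \frac{\omega_k}{k\log k}\,\sup_I|\vp^{(k)}|^{1/k}=\infty .
\]
\end{enumerate}
\end{theorem}

So $k\log k$ cannot be replaced by any sequence of smaller order in the results above. The same proof applies to $\gamma\times\R^{n-2}$ in $\R^n$. On restricting to a bounded arc of $\gamma$, one may take $f$ compactly supported.

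\subsection{Non-injectivity sets and nodal sets: $T=\infty$}

\begin{theorem}\label{thm:global}
Let $n\ge3$. There is a nonzero real $f\in C^\infty(\R^n)$ such that
\begin{enumerate}
\item $Z_\infty(f)$ is not a real analytic set;
\item if $\lambda\in\C$ and a solution of $\Delta v+\lambda v=0$ on $\R^n$ vanishes on $Z_\infty(f)$, then $v=0$.
\end{enumerate}
\end{theorem}

Such an $f$ must grow very fast; see Remark \ref{rem:growth}. We do not know whether Theorem \ref{thm:global} holds for $n=2$, or whether $Z_\infty(f)$ can contain a non-analytic hypersurface when $f\neq0$.

\section{Preliminaries: radial convolutions and waves}\label{s:prelim}

We call a smooth function \emph{Gevrey} if it satisfies $|\partial^\alpha h|\le C^{|\alpha|+1}|\alpha|!^2$ on compact sets. Compactly supported Gevrey cutoffs exist. Gevrey bounds are preserved, with uniform constants, by products, by differentiation, and by composition with polynomial maps.

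For $0<s\le\infty$, let $\mathcal R_s$ be the space of real radial Gevrey functions with compact support in the open ball $B(0,s)$, and put
\[
\G_s=\{f*\rho:\rho\in\mathcal R_s\}.
\]
The elements of $\G_s$ are Gevrey, and $\G_T=\bigcup_{s<T}\G_s$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $Z_T(f)$ is the set of common zeros of $\G_T$.
\item If $x\in U_T(f)$, the least order of vanishing $m$ at $x$ of the functions in $\G_T$ is finite.
\item In that case, the degree $m$ Taylor term at $x$ of every $h\in\G_T$ is harmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from $(f*\rho)(x)=|S^{n-1}|\int_0^T Mf(x,r)\rho(r)r^{n-1}dr$.

For (2), suppose every $h\in\G_T$ vanishes to infinite order at $x$. Then $f(x-\cdot)$ is orthogonal to the span of the functions $\partial^\alpha\rho$, $\rho\in\mathcal R_T$. We have $y_j\rho=\partial_j\rho_1$, where $\rho_1(y)=-\int_{|y|}^\infty r\rho(r)\,dr$ belongs to $\mathcal R_T$. Together with $y_j\partial^\alpha\rho=\partial^\alpha(y_j\rho)-\alpha_j\partial^{\alpha-e_j}\rho$, this shows that the span is closed under multiplication by polynomials. So all moments of $f(x-\cdot)\rho$ vanish, for every $\rho\in\mathcal R_T$. Hence $f=0$ on $B(x,T)$, that is, $x\notin U_T(f)$.

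Statement (3) holds because $\Delta h\in\G_T$ also vanishes to order at least $m$.
\end{proof}

A \emph{wave} is a solution of $\Box u=\partial_t^2u-\Delta u=0$. If $u$ is a smooth wave near the double cone $\{(t,y):|t-t_0|+|y-x|\le r\}$, then \'Asgeirsson's mean value theorem \cite[Ch.~VI]{CH} gives
\begin{equation}\label{asg}
M[u(t_0,\cdot)](x,r)=c_n\int_{-1}^1u(t_0+r\tau,x)(1-\tau^2)^{(n-3)/2}\,d\tau .
\end{equation}
We also use the global form of Holmgren's theorem.

\begin{theorem}[\cite{Jo}; see also \cite{LL}]\label{thm:holmgren}
Let $\Omega_0\subset\Omega\subset\R^n$ be open. Let $u$ be a distribution with $\Box u=0$ on $(t_1-\tau,t_1+\tau)\times\Omega$ and $u=0$ on $(t_1-\tau,t_1+\tau)\times\Omega_0$. Then $u=0$ near $(t_1,x)$ whenever $x$ is joined to $\Omega_0$ by a path in $\Omega$ of length less than $\tau$.
\end{theorem}

\section{Analysis of the set $Z_T(f)$}\label{s:structure}

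\subsection{Holomorphic approximation}
Let $\Omega\subset\R^n$ be an open ball about the origin, and put $\Omega_\delta=\{z\in\C^n:\Re z\in\Omega,\ |\Im z|<\delta\}$.

\begin{definition}
Let $\J$ be a vector space of real functions, smooth near $\overline\Omega$, and let $0<b<\infty$. A function $h\in\J$ is \emph{$b$-approximable in $\J$} if, for all small $\delta>0$, there are $h_\delta\in\J$ and a holomorphic function $H_\delta$ on $\Omega_\delta$, real on $\Omega$, such that for all $\alpha$
\begin{gather}
\sup_{z\in\Omega_\delta}|\partial^\alpha H_\delta(z)-\partial^\alpha h(\Re z)|\to0\quad\text{as }\delta\to0,\label{A1}\\
|\partial^\alpha H_\delta|+\exp\big(\tfrac14e^{b/\delta}\big)\,|\partial^\alpha(H_\delta-h_\delta)|\le C^{|\alpha|+1}|\alpha|!^2\quad\text{on }\Omega,\label{A2}
\end{gather}
with $C$ independent of $\alpha$ and $\delta$.

A \emph{scale} is an increasing family $(\J_s)_{0<s\le T}$ of such spaces, with $\J_T=\bigcup_{s<T}\J_s$, such that every $h\in\J_s$ is $b$-approximable in $\J_{s'}$ whenever $s<T$ and $s+2b\le s'\le T$.
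\end{definition}

\begin{lemma}\label{lem:kernel}
For any ball $\Omega$ and finite $s,b>0$, every $h\in\G_s$ is $b$-approximable in $\G_{s+b}$. In particular, $(\G_s)_{0<s\le T}$ is a scale.
\end{lemma}

\begin{proof}
Let $\psi(z)=c\exp(-\cosh\sqrt{z\cdot z})$, with $c$ chosen so that $\int_{\R^n}\psi=1$. This function is entire and is radial on $\R^n$. If $z=x+iy$ and $w^2=z\cdot z$, then $|\Im w|\le|y|$ and $(\Re w)^2\ge|x|^2-|y|^2$. Since $\Re\cosh w=\cosh(\Re w)\cos(\Im w)$, we get
\begin{equation}\label{psi}
|\psi(x+iy)|\le C\exp(-c'e^{|x|}),\qquad |y|\le1 .
\end{equation}
By Cauchy's theorem, $\int\psi(x+iy)\,dx=1$ for these $y$.

Put $\psi_\delta=\delta^{-n}\psi(\cdot/\delta)$. Let $\tilde h$ be the product of $h$ with a real Gevrey cutoff equal to $1$ on $\Omega+B(0,b)$. Define
\[
h_\delta=h*(\psi_\delta\mathbf 1_{B(0,b)}),\qquad H_\delta=\tilde h*\psi_\delta .
\]
Then $h_\delta\in\G_{s+b}$, and $H_\delta$ is entire with
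$H_\delta(x+iy)=\int\tilde h(x-\delta v)\psi(v+iy/\delta)\,dv$.
This formula gives \eqref{A1} and the bound on $\partial^\alpha H_\delta$ in \eqref{A2}. On $\Omega$ we have $H_\delta-h_\delta=\tilde h*(\psi_\delta\mathbf 1_{\{|x|\ge b\}})$. The last kernel has integral at most $C\exp(-\frac14e^{b/\delta})$, which gives the rest of \eqref{A2}.
\end{proof}

\begin{remark}\label{rem:growth}
Suppose $|f(x)|\le C\exp(e^{L|x|})$ for some $L>0$. By \eqref{psi}, the functions $h*\psi_\delta$ with $h\in\G_\infty$ and $\delta<1/L$ are then well defined and real analytic. Their set of common zeros is $Z_\infty(f)$, which is therefore a real analytic set.
\end{remark}

The next proposition turns vanishing to infinite order at one point into vanishing on a submanifold.

\begin{proposition}\label{prop:key}
Let $(\J_s)$ be a scale and $1\le d<n$. Let $g=(g_1,\dots,g_d)\in(\J_T)^d$ vanish at $0$ and have independent gradients there, and let $\Gamma=\{g=0\}$ near $0$. Suppose that $h|_\Gamma$ vanishes to infinite order at $0$ for every $h\in\J_T$. Then
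\begin{enumerate}
\item $\Gamma$ is Denjoy near $0$;
\item for each $s<T$, there is a neighborhood of $0$ in $\Gamma$ on which all $h\in\J_s$ vanish;
\item if $T=\infty$, this neighborhood can be chosen independently of $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $x=(x',x'')\in\R^{n-d}\times\R^d$ and $\pi x=x''$. After a rotation and a linear change of the $g_i$, we have $Dg(0)=\pi$. Shrink $\Omega$ to a ball $B(0,4r)$ on which $\|Dg-\pi\|\le1/10$. By the contraction principle, the part of $\{g=0\}\cap\Omega$ over $|x'|<2r$ is a smooth graph $x''=\vp(x')$ with $|\vp|<r$. Call a point $p=(p',\vp(p'))$ with $|p'|<r$ \emph{$s'$-flat} if $h(x',\vp(x'))$ vanishes to infinite order at $p'$ for every $h\in\J_{s'}$.

\emph{Step 1: two holomorphic graphs.}
Let $\delta<r$, and let $F:\Omega_\delta\to\C^d$ be holomorphic with $\|DF-\pi\|\le1/8$. Since $\Omega_\delta$ is convex,
\begin{equation}\label{inj}
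|w-\tilde w|\le2|F(z',w)-F(z',\tilde w)|\qquad\text{for }(z',w),(z',\tilde w)\in\Omega_\delta .
\end{equation}
Suppose $F(q)=0$ at a real point with $|q|<3r$, and let $|z'-q'|<\delta/2$. Then $w\mapsto w-F(z',w)$ is a contraction of the ball $|w-q''|\le\delta/2$ into itself. So $F(z',\cdot)$ has exactly one zero, this zero lies in that ball, and it depends holomorphically on $z'$.

Now fix $s<T$, $s'$ and $b$ with $g\in(\J_s)^d$ and $s+2b\le s'\le T$. Let $g_\delta\in(\J_{s'})^d$ and $G_\delta$ be the approximants of $g$. By \eqref{A1}, for small $\delta$ we have $\|DG_\delta-\pi\|\le1/9$, and the real zeros of $G_\delta$ over $|x'|<2r$ form a graph converging uniformly to that of $\vp$. By the preceding paragraph, there is a holomorphic map $\Phi_\delta$ on $\{|\Re z'|<2r,\ |\Im z'|<\delta/2\}$ with $G_\delta(z',\Phi_\delta(z'))=0$, and $\Phi_\delta\to\vp$ at real points.

Let $p$ be $s'$-flat and put $N=\lfloor e^{b/(2\delta)}\rfloor$. Let $E$ be the Taylor polynomial of degree $N$ of $G_\delta-g_\delta$ at $p$. By \eqref{A2},
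\begin{equation}\label{taylor}
|E|+\|DE\|\le e^{-N^2/4}(C'N)^N\le e^{-N}\quad\text{on }\Omega_\delta
\end{equation}
for small $\delta$, uniformly in $p$. The holomorphic map $\tilde G=G_\delta-E$ has the same $N$-jet at $p$ as $g_\delta$. In particular $\tilde G(p)=0$, so its zeros over $|z'-p'|<\delta/2$ form a holomorphic graph $w=\tilde\Phi(z')$. By \eqref{inj} and \eqref{taylor},
\begin{equation}\label{close}
|\tilde\Phi-p''|\le\delta/2,\qquad|\tilde\Phi-\Phi_\delta|\le2e^{-N}.
\end{equation}
Since $p$ is $s'$-flat, $\tilde G(x',\vp(x'))=O(|x'-p'|^{N+1})$. By \eqref{inj} again, $\tilde\Phi$ and $\vp$ have the same $N$-jet at $p'$.

\emph{Step 2: derivative bounds.}
For large $k$ take $\delta=b/(2\log k)$, so that $N=k$. Cauchy's estimates for $\tilde\Phi$ on a polydisc of radius $\delta/(2\sqrt n)$ give
\begin{equation}\label{bound}
|\partial^\alpha\vp(p')|\le k!\,\Big(\frac{4\sqrt n\,\log k}{b}\Big)^k,\qquad|\alpha|=k\ge k_0,
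\end{equation}
at every $s'$-flat point $p$, with $k_0$ independent of $p$.

\emph{Step 3: propagation.}
Take $s'=T$ and $p=0$, which is $T$-flat by hypothesis. Let $h\in\J_s$, with approximants $h_\delta\in\J_T$ and $H_\delta$. Form $\tilde H$ by subtracting from $H_\delta$ the degree $N$ Taylor polynomial of $H_\delta-h_\delta$ at $0$; this polynomial also satisfies \eqref{taylor}.

The function $\tilde H(z',\tilde\Phi(z'))$ is bounded on $|z'|<\delta/2$, uniformly in $\delta$. Its $N$-jet at $0$ equals that of $h_\delta(x',\vp(x'))$, which is zero. By the Schwarz lemma it is $O(2^{-N})$ on $|z'|\le\delta/4$. By \eqref{taylor} and \eqref{close}, the function $\chi_\delta(z')=H_\delta(z',\Phi_\delta(z'))$ therefore satisfies
\[
|\chi_\delta|\le K\ \text{ on its domain},\qquad|\chi_\delta|\le K2^{-N}\ \text{ on }|z'|\le\delta/4,
\]
with $K$ independent of $\delta$.

Fix a real $x'$ with $0<|x'|<\min(r,b/12)$, and restrict $\chi_\delta$ to the complex line through $0$ and $x'$. Suppose $|\chi_\delta|\le K\theta$ on the disc of radius $\delta/8$ about a point of the segment $[0,x']$. The three circles theorem, with radii $\delta/8$, $\delta/4$, $\delta/2$, gives $|\chi_\delta|\le K\theta^{1/2}$ on the concentric disc of radius $\delta/4$. So we may move the center by $\delta/8$ at the cost of halving the exponent. After $\lfloor8|x'|/\delta\rfloor$ steps we obtain
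\[
\log_2\frac{|\chi_\delta(x')|}{K}\le-N2^{-8|x'|/\delta}\le-\frac12\exp\Big(\frac{b/2-8|x'|\log2}{\delta}\Big).
\]
The right side tends to $-\infty$, because $8\log 2<6$. Since $\chi_\delta(x')\to h(x',\vp(x'))$, we conclude that
\begin{equation}\label{vanish}
h(x',\vp(x'))=0\qquad\text{for }h\in\J_s,\quad|x'|<\min(r,b/12).
\end{equation}

\emph{Step 4: conclusion.}
Choose $s_0<T$ with $g\in(\J_{s_0})^d$. For $s_0<s<T$, choose $b$ with $s+2b\le T$. Then \eqref{vanish} proves (2), and for $T=\infty$ the choice $b=12r$ proves (3). Moreover, all the points in \eqref{vanish} are $s$-flat. Step 2, applied with $s_0$, $s$, $(s-s_0)/2$ in place of $s$, $s'$, $b$, gives \eqref{bound} at all of them. This proves (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}
Given a sequence $c=(c_0,c_1,\dots)$ of integers in $[0,n]$, define spaces $\J_s^k$ as follows. Put $\J^0_s=\G_s$. Let $\J_s^{k+1}$ be the span of $\J_s^k$ and of all Jacobian minors of size $c_k+1$ formed from functions in $\J_s^k$; there are no such minors if $c_k=n$. Put $\J_s=\bigcup_k\J_s^k$.

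Each $(\J_s^k)_s$ is a scale, and hence so is $(\J_s)_s$. For $k=0$ this is Lemma \ref{lem:kernel}. For the inductive step, approximate a minor by the same minor of the approximants. Then \eqref{A1} is clear, and \eqref{A2} follows by multilinearity and the product rule for Gevrey bounds.

To each $x\in Z_T(f)$ we attach a sequence $c(x)$ recursively: $c_k(x)$ is the dimension of $\{\nabla h(x):h\in\J_T^k\}$, where $\J_T^k$ is built from $c_0(x),\dots,c_{k-1}(x)$. With this choice every function in $\J_T$ vanishes at $x$. The sequence $c(x)$ is nondecreasing and bounded, so only countably many sequences occur. We partition $Z_T(f)\cap U_T(f)$ into the sets $\Sigma=\{x:c(x)=c\}$.

Fix $c$, let $d=\lim c_k$, and let $x_0\in\Sigma$; we may assume $x_0=0$. Choose $g\in(\J_T)^d$ with independent gradients at $0$, and let $\Gamma=\{g=0\}$ near $0$. Since $\J_T$ vanishes on $\Sigma$, statement (1) holds. If $d=n$, then $\Gamma=\{0\}$ and there is nothing more to prove.

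Let $d<n$. Split the coordinates so that $\partial g/\partial x''$ is invertible at $0$, and put
\[
X_ih=\det\frac{\partial(h,g)}{\partial(x_i',x'')},\qquad1\le i\le n-d .
\]
The vector fields $X_i$ are tangent to $\Gamma$ and form a frame of $T\Gamma$ near $0$. They map $\J_T$ into itself, because $c_k=d$ for all large $k$. Hence $X_{i_1}\cdots X_{i_l}h(0)=0$ for all $h\in\J_T$ and all indices. That is, $h|_\Gamma$ vanishes to infinite order at $0$. By Lemma \ref{lem:basic}(2), this excludes $d=0$.

Proposition \ref{prop:key} now shows that $\Gamma$ is Denjoy near $0$. Together with Lemma \ref{lem:basic}(1), it also gives (2).

Finally let $T=\infty$. Then all of $\J_\infty$ vanishes on a neighborhood of $0$ in $\Gamma$. At a point $x$ of this neighborhood the gradients of $\J_\infty^k$ span a space of dimension at most $c_k$, since the minors of size $c_k+1$ vanish. If $x$ is close to $0$, the dimension is at least $c_k$, by continuity; only finitely many $k$ have to be checked, since $c_k$ is eventually constant. By induction on $k$ we get $c(x)=c$, which proves (3).

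The last assertions of the theorem follow from the Lindel\"of property, since a Denjoy submanifold of positive codimension lies locally in a Denjoy hypersurface. \qed

\subsection{Proof of Theorem \ref{thm:plane}}
Take $x_0=0$ and write $(x,y)$ for the coordinates. Let $m\ge1$ be as in Lemma \ref{lem:basic}, and let $g\in\G_T$ vanish to order exactly $m$. Its leading term $P$ is a nonzero homogeneous harmonic polynomial. So $P$ vanishes simply on $m$ lines, with consecutive angles $\pi/m$. Near $0$, the zeros of $g$ lie in arbitrarily thin sectors about these lines.

Fix one of the lines and rotate it to the $x$-axis. For $h\in\G_T$ put $h^\sharp(x,\theta)=x^{-m}h(x,x\theta)$. By Taylor's formula,
\begin{equation}\label{sharp}
h^\sharp(x,\theta)=\sum_{|\alpha|=m}\frac{m}{\alpha!}\,\theta^{\alpha_2}\int_0^1(1-\tau)^{m-1}(\partial^\alpha h)(\tau x,\tau x\theta)\,d\tau .
\end{equation}
We use \eqref{sharp} to define $h^\sharp$ for any smooth or holomorphic $h$.

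The spaces $\G_s^\sharp$ form a scale on a small ball $\Omega$. Indeed, for small $\delta$ the maps $(x,\theta)\mapsto(\tau x,\tau x\theta)$, $0\le\tau\le1$, send $\Omega_\delta$ into $B(0,1)_{2\delta}$. By Lemma \ref{lem:kernel}, $h\in\G_s$ is $2b$-approximable in $\G_{s+2b}$ on $B(0,1)$. The functions $(h_{2\delta})^\sharp$ and $(H_{2\delta})^\sharp$ then satisfy \eqref{A1} and \eqref{A2} for $h^\sharp$, with the parameter $b$.

We have $g^\sharp(0,0)=0$ and $\partial_\theta g^\sharp(0,0)=\partial_yP(1,0)\ne0$. So $\{g^\sharp=0\}$ is a smooth graph $\theta=\vp(x)$ near $0$, and the zeros of $g$ in the corresponding sector form the arc $y=x\vp(x)$. Thus $Z_T(f)$ lies, near $0$, in the union of $m$ such arcs.

Discard each arc that meets $Z_T(f)$ only at $0$ in some neighborhood of $0$. For a remaining arc, every function $h^\sharp(x,\vp(x))$ with $h\in\G_T$ has zeros accumulating at $x=0$, and so vanishes there to infinite order. By Proposition \ref{prop:key}, $\vp$ is of Denjoy class near $0$, and hence so is the arc. If $T=\infty$, the same proposition shows that the arc lies in $Z_\infty(f)$ near $0$. \qed

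\subsection{Proof of Corollary \ref{cor:unique}}
For (1), suppose that $S\cap U_T(f)\neq\emptyset$. This is an open subset of $S$. By Theorem \ref{thm:structure} it is covered by countably many compact pieces of Denjoy hypersurfaces. By Baire's theorem, one of these contains an open piece of $S$, and that piece is then Denjoy. This contradiction shows that $S\cap U_T(f)=\emptyset$, which is the assertion.

For (2), suppose that $x_0\in U_T(f)$. Near $x_0$, the arc $S$ lies in the union of the arcs of Theorem \ref{thm:plane}. Their tangents are distinct, so $S$ coincides near $x_0$ with one of them, contrary to the hypothesis. \qed

\section{Analysis of a non-analytic curve for $T<\infty$}\label{s:finite}

In this section we prove Theorem \ref{thm:sharp}. The function $\vp$ will have poles accumulating at every real point. We put a single layer on its graph and show that the waves radiated to the two sides both continue across the graph for a fixed time. Their difference is then a wave that vanishes on the graph.

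The continuation is possible because the density of the layer, extended to complex $x$, is delayed in time near every pole. In terms of the Laplace variable $p$, a delay by one unit is a factor $e^{-\Re p}$. We write $\sigma=\Re p$ throughout.

\subsection{The curve and the density}
For $\sigma>0$ and $\zeta\in\C$ put
\[
w(p)=1+\frac{e^{-p}}{2p},\qquad D(p,\zeta)=\prod_{m=1}^\infty\Big(1+\frac{\zeta^2}{w(p/m)^2}\Big).
\]
The following lemma is proved in Appendix \ref{s:app}.

\begin{lemma}\label{lem:D}
The function $D$ is holomorphic, and $D(p,\zeta)\ge1$ for $p>0$ and $\zeta\in\R$. There are absolute constants $C_0$ and $K$ such that
\begin{align}
|D(p,\zeta)-1|&\le\exp(C_0|p\zeta|^2)-1,\label{D0}\\
|D(p,\zeta)|&\le(1+|p\zeta|)^K\exp\big(12\pi(\sigma|\Re\zeta|+|p||\Im\zeta|)\big),\label{D1}\\
|D(p,\zeta)|&\le\exp(C_0|p|+\Lambda-\sigma\log\Lambda)\qquad\text{if }\Lambda\ge1\text{ and }|1+\zeta^2|\le e^{-\Lambda}.\label{D2}
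\end{align}
\end{lemma}

Put $\eta=10^{-3}$ and $\eps_j=2^{-j}\eta/(24\pi+4C_0)$ for $j\ge1$. Let $(x_j)$ be a dense sequence in $[0,\pi]$. We will choose numbers $\delta_j$ with $0<\delta_1<1/4$ and $0<\delta_{j+1}\le\delta_j/4$. Define
\[
s_j=\sinh\delta_j,\qquad\Lambda_j=\exp\frac1{\eps_js_j},\qquad\zeta_j(x)=\frac{\sin(x-x_j)}{s_j},\qquad\vp_j=\frac{e^{-5\Lambda_j}}{1+\zeta_j^2},\qquad\vp=\sum_{j\ge1}\vp_j .
\]
The poles of $\vp_j$ are the points of $x_j\pm i\delta_j+\pi\Z$. Let $\Dc_j$ be the union of the open discs of radius $r_j=\delta_je^{-2\Lambda_j}$ about them. The closures of all these discs, for all $j$, are disjoint and lie in $0<|\Im x|<1/2$.

We have $1+\zeta_j^2=s_j^{-2}\sin(x-x_j-i\delta_j)\sin(x-x_j+i\delta_j)$. On the strip $|\Im x|\le1$, its modulus is therefore comparable to $d_+d_-/\delta_j^2$, where $d_\pm$ are the distances from $x$ to the two rows of poles, and $d_++d_-\ge2\delta_j$. Hence $|1+\zeta_j^2|\le Ce^{-2\Lambda_j}$ on $\partial\Dc_j$, and $|\vp_j|\le Ce^{-3\Lambda_j}$ on the strip outside $\Dc_j$.

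Since $\vp_j$ is real on $\R$, Cauchy's estimates on $|\Im x|\le\delta_j/4$ also give $|\Im\vp_j|\le C\delta_j^{-1}e^{-3\Lambda_j}|\Im x|$ on the strip outside $\Dc_j$. They show as well that $\vp_j\to0$ in every $C^k(\R)$ as $\delta_j\to0$. So if $\delta_j$ is small enough, then
\begin{gather}
|1+\zeta_j^2|\le e^{-\Lambda_j}\quad\text{on }\partial\Dc_j,\label{C1}\\
|\vp_j(x)|\le2^{-j}\eta,\qquad|\Im\vp_j(x)|\le2^{-j}\eta|\Im x|\qquad\text{for }|\Im x|\le1,\ x\notin\Dc_j.\label{C2}
\end{gather}

\begin{lemma}\label{lem:phi}
The $\delta_j$ can be chosen so that \eqref{C1} and \eqref{C2} hold, $\vp\in C^\infty(\R)$, and statement (3) of Theorem \ref{thm:sharp} holds.
\end{lemma}

\begin{proof}
We may assume $\omega_k\le\log k$ for large $k$. Then the assertion about the $\limsup$ implies that $\vp$ is nowhere analytic. By the Fourier expansion of the Poisson kernel,
\[
\vp_j(x)=e^{-5\Lambda_j}\tanh\delta_j\sum_{l\in\Z}e^{-2\delta_j|l|}e^{2il(x-x_j)}.
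\]
Let $k=k_j=2\lceil\Lambda_j\rceil$. All terms of the $k$th derivative at $x_j$ have the same sign, and we keep only the term $l=\lceil k/(2\delta_j)\rceil$. For small $\delta_j$ we have $\log k\le2\log\Lambda_j\le2/(\eps_j\delta_j)$, and so
\[
|\vp_j^{(k)}(x_j)|\ge\Big(\frac{k}{e^4\delta_j}\Big)^k\ge(e^{-5}\eps_jk\log k)^k .
\]

Suppose $\delta_1,\dots,\delta_{j-1}$ have been chosen, and put $k_0=0$. The function $\vp_1+\dots+\vp_{j-1}$ is analytic and periodic, so its derivative of each order $\nu\ge1$ is bounded by $(C_j\nu)^\nu$ for some $C_j\ge1$. Choose $\delta_j$ so small that, in addition to the earlier requirements,
\[
k_j>k_{j-1},\qquad\|\vp_j\|_{C^{k_{j-1}}(\R)}\le2^{-j},\qquad\eps_j\log k_j\ge e^7C_j,\qquad\eps_j\omega_{k_j}\ge j .
\]
Then $\vp$ is smooth and $|\vp^{(k_j)}(x_j)|^{1/k_j}\ge e^{-6}\eps_jk_j\log k_j$. The lemma follows, since $\vp$ is $\pi$-periodic and every open interval meets $x_j+\pi\Z$ for infinitely many $j$.
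\end{proof}

Now define
\[
A(p,x)=e^{-p^{2/3}}\prod_{j\ge1}D\big(\eps_js_jp,\zeta_j(x)\big).
\]
By \eqref{D0} the product converges, and $A$ is holomorphic for $\sigma>0$, $x\in\C$. On $|\Im x|\le1$ we have $s_j|\zeta_j|\le2$ and $s_j|\Im\zeta_j|\le2|\Im x|$. Also $\Re p^{2/3}\ge|p|^{2/3}/2$ and $\sum_j\log(1+2\eps_j|p|)\le C|p|^{1/2}$. So \eqref{D1} gives
\begin{equation}\label{Abound}
|A(p,x)|\le C\exp\big(-\tfrac14|p|^{2/3}+\eta\sigma+\eta|p||\Im x|\big),\qquad|\Im x|\le1 .
\end{equation}
On $\partial\Dc_j$ we estimate the $j$th factor by \eqref{D2} and \eqref{C1} instead. Since $\eps_js_j\log\Lambda_j=1$ and $s_j\le4|\Im x|$ there, we get
\begin{equation}\label{Adelay}
|A(p,x)|\le Ce^{\Lambda_j-\sigma}\exp\big(-\tfrac14|p|^{2/3}+\eta\sigma+\eta|p||\Im x|\big),\qquad x\in\partial\Dc_j,
\end{equation}
with $C$ independent of $j$.

The density of the layer is
\[
a(t,x)=\frac1{2\pi i}\int_{\Re p=1}e^{pt}A(p,x)\,dp,\qquad(t,x)\in\R^2 .
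\]
By \eqref{Abound}, $a$ is smooth, $|a|\le Ce^t$, and $a=0$ for $t<-\eta$. Moreover,
\begin{equation}\label{nonzero}
a(\cdot,x)\not\equiv0\ \text{ on }[-\eta,\eta],\quad\text{for every }x\in\R .
\end{equation}
Otherwise its Laplace transform $A(p,x)$ would be $O(e^{-\eta p})$ as $p\to+\infty$, whereas $A(p,x)\ge e^{-p^{2/3}}$ for $p>0$.

\subsection{Continuation of the radiated waves}
For $k\in\Z$ let $\mu=\sqrt{p^2+k^2}$, with $\Re\mu>0$; it is holomorphic for $\sigma>0$. We will use the inequalities
\begin{equation}\label{mu}
\Re\mu\le\sigma+|k|;\qquad\qquad\Re\mu\le2\sigma\ \text{ and }\ \tfrac12|p|\le|\mu|\le2|p|\quad\text{if }|p|\ge2|k| .
\end{equation}
To verify the bounds on $\Re\mu$, write $p=\sigma+i\tau$ and $\mu=\mu_1+i\mu_2$, so that $\mu_1\mu_2=\sigma\tau$ and $\mu_1^2=\sigma^2+k^2+\mu_2^2-\tau^2$. If $\mu_1\ge\sigma$, then $|\mu_2|\le|\tau|$ and $\mu_1^2\le\sigma^2+k^2$. If $\mu_1>2\sigma$ and $|p|\ge2|k|$, then $|\mu_2|\le|\tau|/2$ and $\mu_1^2\le5\sigma^2/4$, which is impossible.

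Define
\[
I_k^\pm(p)=\int_0^{2\pi}A(p,x)e^{-ikx\pm\mu\vp(x)}\,dx,\qquad
W_k^\pm(t,y)=\frac1{2\pi i}\int_{\Re p=1}e^{pt\mp\mu y}\,\frac{I_k^\pm(p)}{4\pi\mu}\,dp .
\]

\begin{proposition}\label{prop:rayleigh}
The series $W^\pm=\sum_ke^{ikx}W_k^\pm(t,y)$ converge with all derivatives in the region $O=\{(t,x,y):t+2|y|<1/5\}$. Their sums are waves, and they vanish for $t+|y|<-2\eta$.
\end{proposition}

\begin{proof}
Let $L_k$ be the boundary of the region $\{\Re p>1,\ |p|>2|k|\}$. We claim that
\begin{equation}\label{Ibound}
|I_k^\pm(p)|\le C\exp\big(-\tfrac14|p|^{2/3}-\tfrac15\sigma\big),\qquad p\in L_k,
\end{equation}
with $C$ independent of $k$. On the part of $L_k$ where $\sigma=1$, this follows directly from \eqref{Abound} and \eqref{mu}.

Let $|p|=2|k|>0$. Replace $\vp$ by $\vp^J=\vp_1+\dots+\vp_J$, and move the contour in $\C/2\pi\Z$ to the line $\Im x=-\operatorname{sgn}k$. This leaves two circles of $\partial\Dc_j$ for each $j\le J$. On the line and on the circles, \eqref{C2} and \eqref{mu} give
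\[
|e^{-ikx\pm\mu\vp^J(x)}|\le\exp\big(2\eta\sigma+(2\eta-\tfrac12)|p||\Im x|\big).
\]
By \eqref{Abound} and \eqref{Adelay}, the integral is therefore at most
\[
Ce^{-|p|^{2/3}/4+3\eta\sigma}\Big(e^{-|p|/4}+e^{-\sigma}\sum_jr_je^{\Lambda_j}\Big).
\]
Since $\sum_jr_je^{\Lambda_j}\le\sum_j\delta_j<1$ and $|p|\ge\sigma$, letting $J\to\infty$ proves \eqref{Ibound}.

In the definition of $W_k^\pm$, deform the line $\Re p=1$ to $L_k$. On $L_k$ we have $|e^{pt\mp\mu y}|\le e^{\sigma(t+2|y|)}$. So in $O$ each derivative of order $l$ of $e^{ikx}W_k^\pm$ is bounded by $C_l\int_{L_k}|p|^le^{-|p|^{2/3}/4}|dp|$, which decreases rapidly in $k$. Each term is a wave, because $\mu^2=p^2+k^2$.

For the last assertion, fix $k$ and $y$ and move the line of integration to the right. By \eqref{Abound} and the first inequality in \eqref{mu}, the integrand is $O\big(e^{\sigma(t+|y|+2\eta)-|p|^{2/3}/4}\big)$. So $W_k^\pm=0$ when $t+|y|<-2\eta$.
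\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $Y=(\R/2\pi\Z)\times\R$. For $\Re p=1$, the measure $A(p,x)\delta(y-\vp(x))$ lies in $H^{-1}(Y)$ by the trace theorem, with norm $O(e^{-|p|^{2/3}/4})$. The operator $(p^2-\Delta)^{-1}:H^{-1}(Y)\to H^1(Y)$ has norm $O(|p|^2)$. Hence
\[
W=\frac1{2\pi i}\int_{\Re p=1}e^{pt}(p^2-\Delta)^{-1}\big[A(p,x)\delta(y-\vp(x))\big]\,dp
\]
belongs to $C^\infty(\R;H^1(Y))$ and satisfies
\begin{equation}\label{layer}
\Box W=a(t,x)\delta(y-\vp(x)).
\end{equation}
The $k$th Fourier coefficient in $x$ of $(p^2-\Delta)^{-1}[A\,\delta(y-\vp)]$ is
\[
\frac1{4\pi\mu}\int_0^{2\pi}A(p,x)e^{-ikx-\mu|y-\vp(x)|}\,dx .
\]
Since $|\vp|\le\eta$, it follows that $W=W^\pm$ in $O\cap\{\pm y>\eta\}$.

For $t<1/5-4\eta$, the difference $W-W^+$ is a wave on $\{\vp(x)<y<2\eta\}$ and vanishes where $y>\eta$. Every point of this region is joined to $\{y>\eta\}$ by a vertical segment of length less than $3\eta$. By Theorem \ref{thm:holmgren}, $W=W^+$ on $\{\vp(x)<y<2\eta\}$ for $t<1/8$. In the same way, $W=W^-$ on $\{-2\eta<y<\vp(x)\}$ for $t<1/8$.

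The two traces of the $H^1$ function $W(t)$ on $\gamma$ agree. Therefore
\[
u=W^+-W^-
\]
is a smooth wave in $O$ that vanishes on $\gamma$ for $t<1/8$.

Put $t_0=-1/100$. The double cones of radius $1/20$ centered at points of $\{t_0\}\times\gamma$ lie in $O\cap\{t<1/8\}$. By \eqref{asg}, applied to $u$ and to $\partial_tu$, the functions $u(t_0,\cdot)$ and $\partial_tu(t_0,\cdot)$ have vanishing means on $\gamma\times(0,1/20)$. They are smooth for $|y|\le1/10$ and, by Proposition \ref{prop:rayleigh}, they vanish for $|y|<8\eta$.

Let $X=(x,\vp(x))\in\gamma$, and suppose both functions vanish on $B(X,1/50)$. By finite speed of propagation, $u=0$ near $[-\eta,\eta]\times\{X\}$. Then $W=W^+$ is a wave near this segment, which contradicts \eqref{layer} and \eqref{nonzero}.

So the real or imaginary part of one of the two functions is not identically zero on $B(X,1/50)$. Multiply it by a cutoff in $y$ that equals $1$ for $|y|\le1/15$ and is supported in $|y|<1/10$, and call the result $f$. Statements (1) and (2) hold with $T=1/20$, and (3) holds by Lemma \ref{lem:phi}. A dilation gives every other $T$. \qed

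\section{Analysis of the case $T=\infty$ for $n\ge3$}\label{s:infinite}

We first construct two global waves in two space dimensions whose ratio along a line is independent of time and nowhere analytic. We then superpose them over all directions in a plane.

\subsection{Two waves with a non-analytic ratio}
Let $\mathcal P=\R[t,x]$. For $a\in\mathcal P$, the polynomial
\[
Ea(t,x,y)=\sum_{m\ge0}\frac{y^{2m}}{(2m)!}(\partial_t^2-\partial_x^2)^ma
\]
is the unique polynomial wave that is even in $y$ and equals $a$ at $y=0$. Let $\|a\|_j$ be the $C^j$ norm of $Ea$ on the ball of radius $j$ in $\R^3$, and give $\mathcal P$ the topology defined by these norms. Multiplication by a polynomial in $x$ is continuous, because $E(xa)=xEa-y\int_0^y\partial_xEa\,dy'$.

\begin{lemma}\label{lem:dense}
If $Q(x)=(x-x_0)^2+\delta^2$ with $x_0\in\R$ and $\delta>0$, then $Q\mathcal P$ is dense in $\mathcal P$.
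\end{lemma}

\begin{proof}
Let $\ell$ be a continuous linear functional that vanishes on $Q\mathcal P$. By the Hahn--Banach theorem, $\ell(a)=\langle\nu,Ea\rangle$ for a compactly supported distribution $\nu$ on $\R^3$. The function
\[
F(\tau,\xi)=\big\langle\nu,e^{i(\tau t+\xi x)}\cos\big(y\sqrt{\tau^2-\xi^2}\big)\big\rangle=\sum_{j,l}\ell(t^jx^l)\frac{(i\tau)^j(i\xi)^l}{j!\,l!}
\]
is entire of exponential type, and $Q(-i\partial_\xi)F=0$. Hence
\[
F(\tau,\xi)=e^{i\xi x_0}\big(F_1(\tau)\cosh\delta\xi+F_2(\tau)\sinh\delta\xi\big),
\]
where $F_1$ and $F_2$ are entire of exponential type.

For real $\tau$, the numbers $F(\tau,\pm\tau)$ are values of $\hat\nu$ at real points, so they grow at most polynomially. Thus $F_1$ and $F_2$ decay exponentially on $\R$. Their Fourier transforms are then analytic and, by the Paley--Wiener theorem, compactly supported. So $F=0$ and $\ell=0$.
\end{proof}

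\begin{proposition}\label{prop:ratio}
There are real waves $u_1,u_2\in C^\infty(\R^3)$, even in $y$, and a nowhere analytic real function $\vp\in C^\infty(\R)$, such that $u_1(0)\ne0$ and $u_2(t,x,0)=\vp(x)u_1(t,x,0)$.
\end{proposition}

\begin{proof}
Let $(x_j)$ be dense in $\R$. Put $Q_j=(x-x_j)^2+j^{-2}$ and $q_j=Q_1\cdots Q_j$. We choose $h_j\in\mathcal P$, $c_j>0$ and integers $k_j$ inductively, and set
\[
R_j=\sum_{i\le j}\frac{c_i}{Q_i},\qquad a_j=q_jh_j,\qquad b_j=R_ja_j\in\mathcal P .
\]
Start with $h_0=q_0=1$, $R_0=0$ and $k_0=0$.

We have $a_j-a_{j-1}=q_{j-1}(Q_jh_j-h_{j-1})$, and $R_{j-1}q_{j-1}$ is a polynomial. So by Lemma \ref{lem:dense} we can choose $h_j$ with
\[
\|a_j-a_{j-1}\|_j+\|R_{j-1}(a_j-a_{j-1})\|_j\le4^{-j}.
\]
Next choose $c_j$ so small that $\|c_jq_{j-1}h_j\|_j\le4^{-j}$ and $\|c_j/Q_j\|_{C^{k_{j-1}}(\R)}\le4^{-j}$. Then $\|b_j-b_{j-1}\|_j\le2\cdot4^{-j}$. Finally, $R_j$ has a pole at distance $1/j$ from $x_j$, so there is $k_j>k_{j-1}$ with
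\[
|R_j^{(k_j)}(x_j)|\ge k_j!\,(j/2)^{k_j}+1 .
\]

The limits $u_1=\lim Ea_j$, $u_2=\lim Eb_j$ and $\vp=\lim R_j$ exist in $C^\infty$ and satisfy the required identity. We have $u_1(0)\ge2/3$. Since $|\vp^{(k_j)}(x_j)|\ge k_j!(j/2)^{k_j}$ for all $j$, the function $\vp$ is analytic on no interval.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
First let $n=3$, with space coordinates $(x,w)\in\R\times\R^2$. Put $e(\theta)=(\cos\theta,\sin\theta)$ and $\beta=\pi/\sqrt2$. Then $|\cos m\beta|\ge\dist(m\sqrt2,\Z)\ge c/m$ for $m\ge1$.

If $\chi\in C^\infty(\R/2\pi\Z)$ has even part $\sum_{m\ge0}\chi_m\cos m\theta$, define
\[
\mathcal K\chi(\theta)=\sum_{m\ge0}\frac{\chi_m}{\cos m\beta}\cos m\theta .
\]
The operator $\mathcal K$ is continuous on $C^\infty(\R/2\pi\Z)$. For even $\chi$ it satisfies $\mathcal K[\chi(\cdot\mp\beta)]=\chi$.

The function $\tilde u_1=\int_0^yu_1\,dy'$ is a wave, since $\partial_yu_1=0$ at $y=0$. For each $\theta$, the functions $\tilde u_1(t,x,w\cdot e(\theta))$ and $u_2(t,x,w\cdot e(\theta))$ are waves in three space dimensions. With $\mathcal K$ acting in $\theta$, put
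\[
u(t,x,w)=-\Big(\partial_\theta\mathcal K\big[\tilde u_1(t,x,w\cdot e(\theta))\big]+\mathcal K\big[u_2(t,x,w\cdot e(\theta))\big]\Big)\Big|_{\theta=\pi/2}.
\]
This is a real smooth wave on $\R^{1+3}$. For $w=se(\pm\beta)$ we have $w\cdot e(\theta)=s\cos(\theta\mp\beta)$, and hence
\begin{equation}\label{planes}
u(t,x,se(\pm\beta))=su_1(t,x,0)-u_2(t,x,0)=(s-\vp(x))\,u_1(t,x,0).
\end{equation}
Let $f=u(0,\cdot)$, which is nonzero by \eqref{planes}, and let $\Pi_\pm$ be the planes $\{(x,se(\pm\beta)):x,s\in\R\}$. By \eqref{asg} and \eqref{planes}, the set $Z_\infty(f)\cap\Pi_\pm$ contains the curve $s=\vp(x)$. It coincides with that curve for $x$ near $0$, because $f=0$ on $Z_\infty(f)$ and $u_1(0)\ne0$.

An analytic function of $(x,s)$ on a connected neighborhood of an arc of this curve, which vanishes on the arc, must vanish identically. Otherwise the real or imaginary part of one of its derivatives would vanish on the arc and have nonzero gradient at a point of it. The implicit function theorem would then make $\vp$ analytic on an interval. This proves (1).

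Now let $\Delta v+\lambda v=0$ and $v=0$ on $Z_\infty(f)$. Since $v$ is analytic, it vanishes on both planes $\Pi_\pm$. By uniqueness in the Cauchy problem, $v$ is odd under reflection in each of them. So $v$ is invariant under the rotation of $w$ by $4\beta$, an irrational multiple of $\pi$, and hence under all rotations of $w$. As $v=0$ on $\Pi_+$, we get $v=0$. This proves (2).

For $n>3$, regard $u$ as independent of the remaining variables and replace $\Pi_\pm$ by $\Pi_\pm\times\R^{n-3}$. \qed

\appendix
\section{Proof of the estimates for the product $D$}\label{s:app}

Here we prove Lemma \ref{lem:D}. Write $P=|p|$, and $w_v=w(p/v)$ for $v>0$.

\subsection{Elementary bounds}
Since $|1-e^{-p}|\le|p|$ for $\Re p>0$, we have $|w(p)-1-\frac1{2p}|\le\frac12$. In particular $\Re w\ge1/2$. For real $\zeta$, put $v_0=2P|\zeta|$. Then
\[
|w_v\pm i\zeta|\ge\max\Big(\frac12,\ \frac{|v-v_0|}{2P}-\frac32\Big).
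\]
Also $\partial_vw_v=e^{-p/v}\big(\frac1{2p}+\frac1{2v}\big)$. It follows that
\begin{equation}\label{w}
|w_v\pm i\zeta|\ge\frac{2P+|v-v_0|}{12P},\qquad\frac{2P+v}{12P}\le|w_v|\le\frac{2P+v}{2P},\qquad\Big|\frac{\partial_vw_v}{w_v}\Big|\le\frac6v .
\end{equation}
For every complex $\zeta$ we thus have $|\zeta/w_v|\le12P|\zeta|/v$. This proves convergence of the product, the bound \eqref{D0}, and
\begin{equation}\label{type}
|D(p,\zeta)|\le\prod_m\Big(1+\frac{144P^2|\zeta|^2}{m^2}\Big)\le e^{12\pi P|\zeta|}.
\end{equation}
If $p>0$ and $\zeta$ is real, every factor of $D$ is at least $1$.

\subsection{Proof of \eqref{D1}}
We first show that, for some integer $K$,
\begin{equation}\label{real}
|D(p,\zeta)|\le(1+P^2\zeta^2)^{K/2}e^{12\pi\sigma|\zeta|},\qquad\zeta\in\R .
\end{equation}
For $v_0<1$ this follows from \eqref{D0}, so let $v_0\ge1$. Put $\ell(v)=\log|1+\zeta^2/w_v^2|$. By \eqref{w},
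\[
|\ell'(v)|\le\frac{72\,v_0}{v|v-v_0|},\qquad 2\log\Big(\frac16\min\Big(1,\frac{|v-v_0|}{v}\Big)\Big)\le\ell(v)\le\log\Big(1+\frac{36v_0^2}{v^2}\Big).
\]

We compare $\ell(m)$ with $\int_m^{m+1}\ell$. The intervals $[m,m+1]$ that miss $(v_0-1,v_0+1)$ contribute a total error of at most
\[
\int_{v\ge1,\ |v-v_0|\ge1}|\ell'(v)|\,dv\le C\log(1+v_0).
\]
There are at most three other values of $m$. For these, $\ell(m)$ and $-\int_m^{m+1}\ell$ are at most $C\log(1+v_0)$, and so is $-\int_0^1\ell$. Hence
\begin{equation}\label{riemann}
\log|D(p,\zeta)|\le\int_0^\infty\ell(v)\,dv+C\log(1+v_0).
\end{equation}

The integral in \eqref{riemann} is the real part of
\[
J(p)=\int_0^\infty\big(\log(w_v+i\zeta)+\log(w_v-i\zeta)-2\log w_v\big)\,dv .
\]
Here we use principal logarithms, which is possible because $\Re w_v\ge1/2$. Locally uniformly in $p$, the integrand is bounded and is $O(v^{-2})$ as $v\to\infty$. So $J$ is holomorphic for $\Re p>0$. It is also homogeneous of degree one, so $J(p)=pJ(1)$. Finally,
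\[
0\le J(1)\le\int_0^\infty\log(1+144\zeta^2/v^2)\,dv=12\pi|\zeta| .
\]
Together with \eqref{riemann}, this proves \eqref{real}.

Now consider, in the first quadrant of the $\zeta$-plane, the function
\[
D(p,\zeta)\,e^{-12\pi\sigma\zeta+12\pi iP\zeta}\,(1-iP\zeta)^{-K}.
\]
It has exponential type. Its modulus is at most $1$ on the real half-axis by \eqref{real}, and on the imaginary half-axis by \eqref{type}. By the Phragm\'en--Lindel\"of principle its modulus is at most $1$ in the whole quadrant. This gives \eqref{D1} there. The other quadrants are treated in the same way, with the corresponding changes of sign.

\subsection{Proof of \eqref{D2}}
Let $|1+\zeta^2|\le e^{-\Lambda}$. For $m\le P$ we have $|w_m-1|\le\frac12e^{-\sigma/m}$ and $|w_m|\ge\frac12$. Hence
\[
\Big|1+\frac{\zeta^2}{w_m^2}\Big|\le\frac{|w_m^2-1|+|1+\zeta^2|}{|w_m|^2}\le3e^{-\sigma/m}+4e^{-\Lambda}\le7e^{-\min(\sigma/m,\Lambda)} .
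\]
Since $|\zeta|^2\le2$, the factors with $m>P$ have product at most $\exp(288P^2\sum_{m>P}m^{-2})\le e^{576P}$ in modulus. Finally $\sigma\le P$, and by monotonicity
\[
\sum_{1\le m\le\sigma}\min(\sigma/m,\Lambda)\ge\int_0^\sigma\min(\sigma/v,\Lambda)\,dv-\Lambda=\sigma(1+\log\Lambda)-\Lambda .
\]
These three estimates give \eqref{D2}. \qed

\begin{thebibliography}{99}

\bibitem{Ag} {\sc M. L. Agranovsky}, {\em Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in $\R^3$}, arXiv:1504.01250.

\bibitem{ABK} {\sc M. Agranovsky, C. Berenstein, and P. Kuchment}, {\em Approximation by spherical waves in $L^p$-spaces}, J. Geom. Anal., 6 (1996), pp.~365--383.

\bibitem{AQ} {\sc M. L. Agranovsky and E. T. Quinto}, {\em Injectivity sets for the Radon transform over circles and complete systems of radial functions}, J. Funct. Anal., 139 (1996), pp.~383--414.

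\bibitem{AVZ} {\sc M. L. Agranovsky, V. V. Volchkov, and L. A. Zalcman}, {\em Conical uniqueness sets for the spherical Radon transform}, Bull. London Math. Soc., 31 (1999), pp.~231--236.

\bibitem{AK} {\sc G. Ambartsoumian and P. Kuchment}, {\em On the injectivity of the circular Radon transform}, Inverse Problems, 21 (2005), pp.~473--485.

\bibitem{Be} {\sc A. Beurling}, {\em On quasianalyticity and general distributions}, Stanford lectures (1961), in Collected Works, Vol.~1, Birkh\"auser, Boston, 1989.

\bibitem{BM} {\sc E. Bierstone and P. D. Milman}, {\em Resolution of singularities in Denjoy--Carleman classes}, Selecta Math. (N.S.), 10 (2004), pp.~1--28.

\bibitem{Boa} {\sc J. M. Boardman}, {\em Singularities of differentiable maps}, Publ. Math. Inst. Hautes \'Etudes Sci., 33 (1967), pp.~21--57.

\bibitem{Bor} {\sc \'E. Borel}, {\em Le\c cons sur les fonctions monog\`enes uniformes d'une variable complexe}, Gauthier-Villars, Paris, 1917.

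\bibitem{CH} {\sc R. Courant and D. Hilbert}, {\em Methods of Mathematical Physics, Vol.~II}, Interscience, New York, 1962.

\bibitem{FPR} {\sc D. Finch, S. K. Patch, and Rakesh}, {\em Determining a function from its mean values over a family of spheres}, SIAM J. Math. Anal., 35 (2004), pp.~1213--1240.

\bibitem{Jo} {\sc F. John}, {\em On linear partial differential equations with analytic coefficients. Unique continuation of data}, Comm. Pure Appl. Math., 2 (1949), pp.~209--253.

\bibitem{Ko} {\sc H. Komatsu}, {\em The implicit function theorem for ultradifferentiable mappings}, Proc. Japan Acad. Ser. A Math. Sci., 55 (1979), pp.~69--72.

\bibitem{KK} {\sc P. Kuchment and L. Kunyansky}, {\em Mathematics of thermoacoustic tomography}, European J. Appl. Math., 19 (2008), pp.~191--224.

\bibitem{LL} {\sc C. Laurent and M. L\'eautaud}, {\em Lectures on unique continuation for waves}, arXiv:2307.02155.

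\bibitem{Le} {\sc G. Lebeau}, {\em Un probl\`eme d'unicit\'e forte pour l'\'equation des ondes}, Comm. Partial Differential Equations, 24 (1999), pp.~777--783.

\bibitem{LQ} {\sc A. K. Louis and E. T. Quinto}, {\em Local tomographic methods in sonar}, in Surveys on Solution Methods for Inverse Problems, Springer, Vienna, 2000, pp.~147--154.

\bibitem{Mi} {\sc R. F. Millar}, {\em The Rayleigh hypothesis and a related least-squares solution to scattering problems for periodic surfaces and other scatterers}, Radio Sci., 8 (1973), pp.~785--796.

\bibitem{NC} {\sc C. J. Nolan and M. Cheney}, {\em Microlocal analysis of synthetic aperture radar imaging}, J. Fourier Anal. Appl., 10 (2004), pp.~133--148.

\bibitem{Ru} {\sc W. Rudin}, {\em Division in algebras of infinitely differentiable functions}, J. Math. Mech., 11 (1962), pp.~797--809.

\bibitem{SU} {\sc P. Stefanov and G. Uhlmann}, {\em Is a curved flight path in SAR better than a straight one?}, SIAM J. Appl. Math., 73 (2013), pp.~1596--1612.

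\bibitem{Ve} {\sc S. Vessella}, {\em Quantitative estimates of strong unique continuation for anisotropic wave equations}, arXiv:1406.7798.

\bibitem{V} {\sc V. V. Volchkov}, {\em Injectivity sets for the Radon transform over a sphere}, Izv. Math., 63 (1999), pp.~481--493.

\bibitem{VV} {\sc V. V. Volchkov and Vit. V. Volchkov}, {\em Conic injectivity sets for the Radon transformation on spheres}, St. Petersburg Math. J., 27 (2016), pp.~709--730.

\end{thebibliography}

\end{document}
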